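# Hitchin metrics at small weights converge analytically to quiver varieties, in every rank and genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider parabolic Higgs bundles of any rank and flag type on a curve of any genus, and multiply the weights and residue eigenvalues by $t$. We prove that the rescaled Hitchin metric converges to the Nakajima metric of a comet-shaped quiver variety as $t\to0$. The family of metrics extends real-analytically in $\sqrt t$ through $t=0$. The first correction is $\partial\bar\partial$ of an explicit Coulomb energy. On the three-punctured sphere the corrections of order $t$ and $t^2$ vanish, and we compute the next one.

## 1. Known results and what is new

Fredrickson and Yae [FY] consider strongly parabolic $\mathrm{SL}(2,\mathbb C)$-Higgs bundles on the $n$-punctured sphere. They show that the rescaled Hitchin metric, pulled back by the Godinho–Mandini map [GM], converges pointwise to the hyperpolygon metric. Heller, Heller and Meneses [HHM], building on [HHT], prove more in the same setting. They obtain real-analytic convergence on compact sets, with corrections expressed by iterated integrals. To my knowledge this is the strongest previous result on this limit.

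In higher rank and genus zero, Yae [Y] constructs a holomorphic symplectic embedding of a star-shaped quiver variety into the Higgs moduli space, leaving the metric to future work. Dimakis, Fredrickson and Yae [DFY] compute periods. Convergence of the metric is conjectured in [FY, §5.5] for nonzero residue eigenvalues and for general rank and flags. The same section asks about higher genus and the comet-shaped quivers of [RS].

We prove both conjectures and answer the higher-genus question, with real-analytic convergence in all cases. We also find the leading correction in closed form, which determines when the rate $O(t)$ in the setting of [FY, HHM] is sharp.

The idea of deforming twistor lines by an implicit function theorem comes from [HHT, HHM]. We turn loops of connections into harmonic metrics by loop factorization, as in [DPW]. The role of Nahm's equations at a puncture goes back to [Kr2]; see also [GW, §3.8]. The theorems of [FY, HHM, Y] are not used in the proofs.

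## 2. Setting and results

Let $C$ be a compact Riemann surface of genus $g$, let $D=\{p_1,\dots,p_n\}\subset C$, and let $V=\mathbb C^r$. At each $p_i$ fix the following data. We omit the index $i$ when discussing a single puncture.

- Dimensions $r=r_0>r_1>\dots>r_\ell>r_{\ell+1}=0$, with $d_j=r_j-r_{j+1}$.
- Real numbers $\beta_0<\dots<\beta_\ell$ and complex numbers $m_0,\dots,m_\ell$.

Put $\kappa_j(\lambda)=\lambda^{-1}m_j+\beta_j-\lambda\bar m_j$, and assume $\sum_{i,j}d_{ij}\kappa_{ij}=0$. We write $\beta,m,\kappa$ for the diagonal matrices with these entries and multiplicities $d_j$.

### The Hitchin metric

For small $t>0$, let $\mathcal M_t$ be the moduli space of stable parabolic Higgs bundles of rank $r$ and degree $0$ with the following local data. The flag $F_0\supset\dots\supset F_\ell$ has dimensions $r_j$ and weights $t\beta_j$. The residue preserves the flag and acts on $F_j/F_{j+1}$ as the scalar $tm_j$. We use two standard facts.

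**(H1)** [S] A tame solution $(\nabla,\varphi)$ of Hitchin's equations on $C\setminus D$ determines a polystable parabolic Higgs bundle, through the growth rates of holomorphic sections. Each stable parabolic Higgs bundle of parabolic degree zero comes from a unique solution up to gauge.

**(H2)** [Ko, BB] The space $\mathcal M_t$ has complex dimension $2(g-1)r^2+2+\sum_i(r^2-\sum_jd_{ij}^2)$. It is the hyperkähler quotient of a weighted Sobolev space of pairs $(\nabla,\varphi)$. For small Sobolev weight, this space contains the pairs that satisfy
$$\nabla=d+it\beta\,d\vartheta+O(|z|^\epsilon),\qquad \varphi=tm\,dz/z+O(|z|^\epsilon)\tag{1}$$
in a unitary frame near each puncture. Here $z=|z|e^{i\vartheta}$, and the errors and their derivatives are measured in the cylindrical metric.

Put $\nabla^\lambda=\lambda^{-1}\varphi+\nabla+\lambda\varphi^*$. By (H2), along a smooth family of solutions satisfying (1), the Kähler form $\omega_t$ and holomorphic symplectic form $\Omega_t$ are given by
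$$(\lambda^{-1}\Omega_t+2i\omega_t+\lambda\bar\Omega_t)(\delta,\delta')=-i\int_C\operatorname{tr}(\delta\nabla^\lambda\wedge\delta'\nabla^\lambda).\tag{2}$$
This normalizes the metric $\mathsf g_t$ to be $i\int(|\dot\nabla_{\bar z}|^2+|\dot\varphi_z|^2)\,dz\wedge d\bar z$.

### The quiver variety

A *leg* consists of maps $x_j:V_j\to V_{j-1}$ and $y_j:V_{j-1}\to V_j$ for $1\le j\le\ell$, where $V_j=\mathbb C^{r_j}$. Set $x_{\ell+1}=y_{\ell+1}=0$. A point $q$ of the Hermitian vector space $W$ consists of one leg for each puncture and $g$ pairs $a_k,b_k\in\operatorname{End}V$.

The group $\mathbf G=(\mathrm{GL}(V)\times\prod_{i,\,j\geq1}\mathrm{GL}(V_{ij}))/\mathbb C^*$ acts on $W$. Let $\mathbf K$ be its unitary subgroup, and let $\mathfrak g,\mathfrak k$ be the Lie algebras. Treating each $(a_k,b_k)$ as a pair $(x,y)$, put
$$\Omega=\sum\operatorname{tr}(dy\wedge dx),\qquad \mathbf j(x,y)=(-y^*,x^*),\qquad \hat q(\lambda)=q+\lambda\,\mathbf jq .$$
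We call $\hat q$ the *twistor line* of $q$. The moment maps are $\mu=\sum[x,y]$ and $\mu_{\mathbb R}=\sum([x,x^*]+[y,y^*])$. For $u\in\mathfrak g$,
$$\Omega(u\cdot q,v)=-\operatorname{tr}(u\,d\mu_q(v)).\tag{3}$$

A point of $W$ is a *solution at $\lambda\in\mathbb C$* if
$$y_jx_j-x_{j+1}y_{j+1}=\lambda(\kappa_j-\kappa_{j-1})\qquad(1\le j\le \ell)\ \text{ on every leg},\tag{4}$$
$$\sum_i(\lambda\kappa_{i0}+x_{i1}y_{i1})+\sum_k[a_k,b_k]=0.\tag{5}$$
The hyperkähler moment map equations for $q$ say exactly that $\hat q(\lambda)$ is a solution at $\lambda$ for every $\lambda$. Let $L$ be the set of such $q$ with trivial stabilizer in $\mathbf K$.

Then $X=L/\mathbf K$ is the smooth part of a Nakajima quiver variety [N], with hyperkähler structure $(\mathsf g_X,\omega_X,\Omega_X)$. Its dimension equals that of $\mathcal M_t$. Points of $L$ are stable representations. In particular, they have only scalar endomorphisms, and two of them are isomorphic only if they lie in one $\mathbf K$-orbit [Ki].

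For a solution at $\lambda\neq0$, put $c_k=\lambda^{-1}b_k$ and
$$A^{(j)}=\kappa_j+\lambda^{-1}x_{j+1}y_{j+1}\in\operatorname{End}V_j,\qquad A_i=A_i^{(0)}\in\operatorname{End}V.$$
By (4), $A^{(j)}=\kappa_{j-1}+\lambda^{-1}y_jx_j$ for $j\ge1$. Along a twistor line,
$$A^{(j)}=\lambda^{-1}R^{(j)}+M^{(j)}-\lambda R^{(j)*},$$
where $R^{(j)}=m_j+x_{j+1}y_{j+1}$ and $M^{(j)}=\beta_j+x_{j+1}x_{j+1}^*-y_{j+1}^*y_{j+1}$. We omit the superscript $(0)$. The symbols $\mathbf A,\mathbf R,\mathbf M$ denote the tuples over $j=0,\dots,\ell$.

**Lemma 1.**

(a) For a leg solving (4) at $\lambda\ne0$, the tuple $\mathbf A$ commutes with all $x_j,y_j$. The eigenvalues of $A^{(j)}$ are the $\kappa_k$ with $k\ge j$, with multiplicities $d_k$. If $|\lambda|=1$, then $\mathbf A$ is diagonalizable and the solutions form one orbit of $\prod_{j\ge0}\mathrm{GL}(V_j)$.

(b) If the twistor line of a leg solves (4) for all $\lambda$, then every $x_j$ is injective.

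*Proof.* (a) Commutation follows from the two formulas for $A^{(j)}$. The eigenvalues follow by descending induction, because $xy$ and $yx$ have the same nonzero spectrum.

For $|\lambda|=1$ the real parts $\operatorname{Re}\kappa_j=\beta_j$ are distinct. Hence $y_jx_j$ is invertible, $V_{j-1}=\operatorname{im}x_j\oplus\ker y_j$, and $A^{(j-1)}\cong A^{(j)}\oplus\kappa_{j-1}$. Choose bases in which the $x_j$ are the standard inclusions and $A=\kappa$. The $y_j$ are then determined.

(b) This is a standard argument; compare [N, Y]. Put $S_k=0$ for $k<j$, $S_j=\ker x_j$, and $S_{k+1}=y_{k+1}S_k$ for $k\ge j$. The tuple $\mathbf R$ acts on $S_j$, and hence on every $S_k$, as $m_{j-1}$. So $S$ is a subrepresentation, and its orthogonal projection satisfies $\operatorname{tr}(\pi_S\mu_{\mathbb R})\ge0$. But $\mu_{\mathbb R}=\beta_{k-1}-\beta_k<0$ on $V_k$ for $k\geq1$. Thus $S=0$. ∎

### The main theorem

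Choose holomorphic forms $\theta_1,\dots,\theta_g$ with $\int\bar\theta_k\wedge\theta_l=2\pi i\,\delta_{kl}$. **Throughout, $t=\tau^2$.** For $q\in L$, let $\mathcal T_\tau(q)$ be the bundle $C\times V$ with holomorphic structure and flags
$$\bar\partial-\tau\sum_k a_k\bar\theta_k,\qquad F_j=\operatorname{im}(x_1\cdots x_j).$$
Its Higgs field is the meromorphic form $\varphi$ with simple poles determined by
$$\operatorname{res}_{p_i}\varphi=tR_i,\qquad \int\bar\theta_k\wedge\varphi=2\pi i\,\tau b_k.$$
Lemma 2 shows that $\varphi$ exists and is unique for small $\tau$. In genus zero, $\varphi=t\sum R_i\,dz/(z-p_i)$, as in [GM, Y].

Fix an area form $\nu$ of mass one. Let $\mathcal G(z,w)\sim\log|z-w|^2$ be the real symmetric Green function, with $\bar\partial\partial\,\mathcal G(\cdot,w)=2\pi i(\delta_w-\nu)$. Along the twistor line of $q$, define
$$\rho=\sum_iA_i\delta_{p_i}+\sum_{k,l}[a_k,c_l]\frac{\bar\theta_k\wedge\theta_l}{2\pi i},\qquad \mathcal E(\lambda)=\frac12\iint\mathcal G(z,w)\operatorname{tr}\big(\rho(z)\rho(w)\big).\tag{6}$$
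The $n$ terms pairing a point mass with itself are omitted. By (5), $\rho$ has total mass zero. Write $[\,\cdot\,]_0$ for the coefficient of $\lambda^0$.

**Theorem.** Let $U\subset X$ be open and relatively compact. There is $\tau_0>0$ with the following properties.

**(a)** For real $\tau$ with $0<|\tau|<\tau_0$, the map $\mathcal T_\tau:U\to\mathcal M_t$ is a holomorphic open embedding, and $\mathcal T_\tau^*\Omega_t=2\pi t\,\Omega_X$.

**(b)** The metrics $\mathsf g(\tau)=(2\pi t)^{-1}\mathcal T_\tau^*\mathsf g_t$, together with $\mathsf g(0)=\mathsf g_X$, form a real-analytic tensor on $(-\tau_0,\tau_0)\times U$. In genus zero this tensor is real-analytic in $t$.

**(c)** The Kähler form of $\mathsf g(\tau)$ is
$$\omega(\tau)=\omega_X+\tfrac i2\,t\,\partial\bar\partial[\mathcal E]_0+O(t^{3/2}).$$
In genus zero the error is $O(t^2)$. If moreover $D\subset\mathbb C$, then up to an additive constant
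$$[\mathcal E]_0=\sum_{i<j}\log|p_i-p_j|^2\,\big(\operatorname{tr}M_iM_j-2\operatorname{Re}\operatorname{tr}R_iR_j^*\big).\tag{7}$$

**(d)** If $g=0$ and $n=3$, then
$$\omega(\tau)=\omega_X+\tfrac i2\,\zeta(3)\,t^3\,\partial\bar\partial\big[\operatorname{tr}([A_1,A_2]^2)\big]_0+O(t^4).$$

The error bounds hold in every $C^k$ norm on compact sets. No genericity is assumed.

The setting of [FY] is $g=0$, $r=2$, $m=0$, with weights $\pm t\beta_i$ after a common shift by $\frac12$. Their $R$ is our $t$, and their metric is $t^{-1}\mathsf g_t$.

**Corollary A.** Let $g=0$, $r=2$ and $n\ge4$, with full flags and arbitrary $\beta,m$. The order-$t$ term in (c) vanishes identically on $X$ if and only if $n=4$ and the punctures have cross-ratio $e^{\pm i\pi/3}$. So the convergence in [FY] has rate exactly $R$, except in this configuration, where the error is $O(R^2)$.

**Corollary B.** If $\mathbf K$ acts freely on the whole hyperkähler level set, then $(\mathcal M_t,(2\pi t)^{-1}\mathsf g_t,\mathcal T_\tau(q))$ converges to $(X,\mathsf g_X,q)$ in the pointed smooth Cheeger–Gromov sense. In particular, every ALE gravitational instanton of type $D_4$, $E_6$, $E_7$ or $E_8$ is a limit of rescaled four-dimensional Hitchin moduli spaces.

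For generic parameters, the Hitchin spaces of types $E_6,E_7,E_8$ are ALG instantons by [C]. So Corollary B gives ALG-to-ALE degenerations of the kind conjectured by Cherkis (see [Y, §1]).

## 3. Flat connections from quiver data

Gauge transformations act on connections $d+\xi$ by $H\cdot\xi=H\xi H^{-1}-dH\,H^{-1}$. The conjugate transpose $*$ also conjugates differential forms. Fix disjoint coordinate discs $\{|z|<3\epsilon_0\}$ centred at the punctures, with $3\epsilon_0<1$.

A *datum* is a tuple $\mathbf d=(a_k,c_k,A_i)$ of matrices with $\sum A_i+\sum[a_k,c_k]=0$. Then $\mathbf d^*=(c_k^*,a_k^*,A_i^*)$ is also a datum. In this section $\mathbf d$ ranges over a bounded set and $\tau$ is small. Put
$$\eta=-\tau\sum a_k\bar\theta_k,\qquad \xi_1=\sum(c_k\theta_k-a_k\bar\theta_k).$$
The *harmonic part* of an $L^1$ one-form is the harmonic form with the same integrals against all $\theta_k,\bar\theta_k$.

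**Lemma 2.** There is a unique $L^1$ form $\psi$ of type $(1,0)$ with
$$\bar\partial\psi+\eta\wedge\psi+\psi\wedge\eta=2\pi i\,t\sum A_i\delta_{p_i},\qquad\int\bar\theta_k\wedge\psi=2\pi i\,\tau c_k.\tag{8}$$
It is linear in $(c,A)$. The connection $\xi(\mathbf d)=\eta+\psi$ is flat on $C\setminus D$, has harmonic part $\tau\xi_1$, and satisfies
$$\xi(\mathbf d)=\tau\xi_1+\tau^2\partial\mathcal G\rho+O(\tau^3).\tag{9}$$
On the $i$-th disc there is a smooth $G_i=1+O(|\tau z|)$ with $G_i\cdot\xi=tA_i\,dz/z$. All these objects are holomorphic in $(\tau,\mathbf d)$.

*Proof.* The operator $\partial\mathcal G$ is bounded from measures to $L^1$, and its image has zero harmonic part. Hence
$$\psi=\tau\sum c_k\theta_k+\partial\mathcal G\Big(t\sum A_i\delta_{p_i}-\frac{\eta\wedge\psi+\psi\wedge\eta}{2\pi i}\Big)$$
has a unique solution, given by a Neumann series. The measure in parentheses has total mass $t(\sum A_i+\sum[a_k,c_k])=0$, so (8) holds. Conversely, (8) implies this integral equation. One iteration gives (9).

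On a disc, solve the ordinary differential equation $\bar\partial G'=G'\eta$ with $G'$ antiholomorphic and $G'(0)=1$. By (8), $G'\cdot\xi$ is $tA_i\,dz/z$ plus a holomorphic form of size $O(\tau)$. The operators $k\pm t\operatorname{ad}A_i$ are invertible for all integers $k\geq1$. So the Frobenius method gives a unique holomorphic gauge transformation, equal to $1$ at $0$, that removes the holomorphic form. ∎

Applied to $(a,b,R)$, the lemma produces the Higgs field of $\mathcal T_\tau(q)$.

**Lemma 3.** For $q,q'$ in a compact subset of $L$ and small $\tau\ne0$, every morphism $\mathcal T_\tau(q)\to\mathcal T_\tau(q')$ comes from a morphism of quiver representations. Thus $\mathcal T_\tau(q)$ has only scalar endomorphisms, and distinct points of $U$ give non-isomorphic Higgs bundles.

*Proof.* A morphism $f$ satisfies $\bar\partial f=f\eta-\eta'f$. Write $f=f_0+f_1$, with $f_0$ constant and $f_1$ of mean zero. The form $f_0\eta-\eta'f_0$ is harmonic, hence orthogonal to $\bar\partial f_1$. In $L^2$ norms this gives
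$$\|\bar\partial f_1\|\le O(|\tau|)\|f_1\|\le O(|\tau|)\|\bar\partial f_1\|,$$
so $f$ is constant. It therefore intertwines the $a_k$, the $b_k$, the $R_i$ and the flags. By Lemma 1(b) we may identify $V_j$ with $F_j$. Then $x_j$ is an inclusion and $y_j$ is the restriction of $R-m_{j-1}$, so $f$ intertwines these too. ∎

Next we compare $\xi(\mathbf d)$ with the adjoint of a connection of the same form. Fix a base point $p_0$, either outside the discs or equal to $p_1$.

**Lemma 4.** For real $\tau$ there are matrices $S_i$, a datum $\mathbf d'=(a',c',S_iA_iS_i^{-1})$, and a gauge transformation $H$ on $C\setminus D$ such that
$$H\cdot\xi(\mathbf d)=-\xi(\mathbf d'^*)^*,\qquad H=G_i(\mathbf d'^*)^*\,S_i\,|z|^{2tA_i}\,G_i(\mathbf d)\ \text{ for }|z|\le\epsilon_0.\tag{10}$$
The normalization is $H(p_0)=1$, or $S_1=1$ if $p_0=p_1$. The objects $H,S_i,\mathbf d'$ extend holomorphically in $(\tau,\mathbf d)$ and equal $1,1,\mathbf d$ at $\tau=0$. Applied to $\mathbf d'^*$, the construction returns $H^*$, $S_i^*$ and $\mathbf d^*$.

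*Proof.* Let $\chi$ be a cutoff function on the disc, equal to $1$ for $|z|\le\epsilon_0$. Put $H_0=\exp(\chi tA_i\log|z|^2)\exp(\chi\log G_i)$ on the discs and $H_0=1$ elsewhere. Near $p_i$ we have $H_0\cdot\xi=-tA_i\,d\bar z/\bar z$. So the $(1,0)$-part of $H_0\cdot\xi$ is smooth on $C$ and is $O(\tau)$.

We seek $J$ near $1$ in $C^{1,1/2}(C)$ and matrices $\tilde c_k$ with
$$(JH_0\cdot\xi)^{1,0}=\sum\tilde c_k\theta_k,\qquad J(p_0)=1.$$
Up to sign, the linearization at $\tau=0$ is $(\dot J,\tilde c)\mapsto\partial\dot J+\sum\tilde c_k\theta_k$. This is an isomorphism by Hodge theory. So there is a unique small solution, holomorphic in the parameters, and $J$ is smooth by elliptic regularity.

Set $H=JH_0$, $\xi'=H\cdot\xi$ and $S_i=J(p_i)$. Define $a',c'$ by requiring the harmonic part of $\xi'$ to be $\tau\sum(c_k'\theta_k-a_k'\bar\theta_k)$. To first order in $\tau$, the difference $\xi'-\xi$ is exact. Hence $\mathbf d'=\mathbf d$ at $\tau=0$.

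The connection $-\xi'^*$ is flat off $D$, and its $(0,1)$-part is $-\tau\sum c_k'^*\bar\theta_k$. Near $p_i$ it equals $t(S_iA_iS_i^{-1})^*dz/z$ plus a bounded form. It therefore satisfies (8) for $\mathbf d'^*$. Integrating (8) over $C$ shows that $\mathbf d'^*$ is a datum. Uniqueness in Lemma 2 gives the first identity in (10).

Near $p_i$, the smooth gauge transformation $(G_i(\mathbf d'^*)^*)^{-1}J$ takes $-tA_i\,d\bar z/\bar z$ to $-tS_iA_iS_i^{-1}d\bar z/\bar z$. It is therefore antiholomorphic. Since $t$ is small, comparison of Taylor coefficients shows that it is the constant $S_i$. This gives the second identity.

Finally, take adjoints in (10). We get $H^*\cdot\xi(\mathbf d'^*)=-\xi(\mathbf d)^*$, and near $p_i$,
$$H^*=G_i(\mathbf d)^*S_i^*\,H_0(\mathbf d'^*).$$
So $H^*H_0(\mathbf d'^*)^{-1}$ is smooth, close to $1$, and solves the equation defining $J$ for $\mathbf d'^*$. Uniqueness proves the last assertion. ∎

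## 4. Deforming the twistor lines

Let $\mathcal A=H^1(S^1)$ be the Sobolev algebra of functions on $|\lambda|=1$. Let $\mathcal A_+$ be the subalgebra of functions extending holomorphically to the disc. For matrix loops $f$ and $W$-valued loops $\gamma$, put
$$f^\#(\lambda)=f(-\lambda)^*,\qquad\gamma^\sigma(\lambda)=\lambda\,\mathbf j\,\gamma(-\lambda).$$
Then $\sigma$ is an involution, and $(P\cdot\gamma)^\sigma=(P^\#)^{-1}\cdot\gamma^\sigma$. It exchanges the Fourier modes $\lambda^k$ and $\lambda^{1-k}$. Therefore *the $\sigma$-fixed elements of $\mathcal A_+\otimes W$ are exactly the twistor lines.*

Let $\mathcal N\subset\mathcal A\otimes W$ be the set of loops with $\gamma(\lambda)$ a solution at $\lambda$, and let $\mathcal N_+=\mathcal N\cap(\mathcal A_+\otimes W)$. A loop $\gamma\in\mathcal N$ gives a loop of data $\mathbf d(\lambda)$. The loop $\gamma^\sigma$ also lies in $\mathcal N$ and gives $\mathbf d(-\lambda)^*$.

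Define $F_\tau(\gamma)\in\mathcal N$ by applying Lemma 4 at each $\lambda$: replace $(a,b)$ by $(a',\lambda c')$, and act on the $i$-th leg by $S_i\in\mathrm{GL}(V_0)$. Then $F_0=\mathrm{id}$. By the last assertion of Lemma 4, $\sigma F_\tau$ is an involution for real $\tau$.

**Proposition 5.** Locally in $q\in L$, and for small real $\tau$, there is a unique $\gamma_\tau(q)\in\mathcal N_+$ near $\hat q$ with
$$F_\tau(\gamma_\tau)=\gamma_\tau^\sigma,\qquad\gamma_\tau|_{\lambda=0}\in\exp(i\mathfrak k)\cdot q.\tag{11}$$
It is real-analytic in $(\tau,q)$, and $\gamma_0(q)=\hat q$.

*Proof.* At $q\in L$ we have the usual orthogonal splitting
$$W=T\oplus\mathfrak g\cdot q\oplus\mathfrak g\cdot\mathbf jq,$$
where $T\cong T_{[q]}X$ is invariant under $i$ and $\mathbf j$. Hence $W=T\oplus\mathfrak g\cdot\hat q(\lambda)\oplus\mathfrak g\cdot\mathbf jq$ for every $\lambda$.

By (3) and centrality of $\mu(\hat q(\lambda))$, the derivative $d\mu_{\hat q(\lambda)}$ kills the first two summands. On the third it equals $d\mu_q$, because $\mu(\mathbf jq)$ is central. So it maps the third summand isomorphically onto $\mathfrak g^*$.

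Thus for $|\lambda|\le1$ the solutions near $\hat q(\lambda)$ form a graph over $T\oplus\mathfrak g\cdot\hat q(\lambda)$, holomorphic in $\lambda$. This makes $\mathcal N$ and $\mathcal N_+$ Banach manifolds near $\hat q$, modelled on $\mathcal A\otimes(T\oplus\mathfrak g)$ and $\mathcal A_+\otimes(T\oplus\mathfrak g)$. In these coordinates $F_\tau$ is composition with a holomorphic map, so it is analytic in $(\tau,\gamma)$.

The fixed set of the analytic involution $(\tau,\gamma)\mapsto(\tau,\sigma F_\tau\gamma)$ is an analytic submanifold, and $\tau$ is a submersion on it. Both facts follow by averaging a chart. The tangent space of its slice $\tau=0$ is
$$(\mathcal A\otimes T)^\sigma\oplus\{u\in\mathcal A\otimes\mathfrak g:\ u^\#=-u\}.$$

The map $(u,q')\mapsto e^u\cdot q'$ is a local diffeomorphism from $i\mathfrak k\times L$ to the set of solutions at $0$. So the second condition in (11) defines an analytic family of submanifolds of $\mathcal N_+$, parametrized by $q$. The tangent space at $\hat q$ is
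$$(\lambda\mathcal A_+\otimes T)\oplus\{u\in\mathcal A_+\otimes\mathfrak g:\ u(0)\in i\mathfrak k\}.\tag{12}$$
Comparing Fourier modes shows that these two tangent spaces are complementary. The analytic implicit function theorem finishes the proof. ∎

We also need factorization near the identity.

**(F)** A matrix loop $S=S^\#$ near $1$ can be written uniquely as $P^\#P$, with $P\in\mathcal A_+\otimes\operatorname{End}V$ near $1$ and $P(0)$ Hermitian. The factor $P$ is real-analytic in $S$.

This is the inverse function theorem, since the linearization $p\mapsto p+p^\#$ is an isomorphism.

Near a puncture, $|z|^{2tA}$ is not close to $1$, so (F) does not apply to it. The next section factors this loop.

## 5. The Nahm flow on a leg

Let $\Lambda$ be the set of legs whose twistor line solves (4) for all $\lambda$. By Lemma 1(b), the group $\prod_{j\ge1}\mathrm U(V_j)$ acts freely on $\Lambda$. So $\Lambda$ is a regular hyperkähler level set.

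**Proposition 6.** For $q\in\Lambda$ and $s\ge0$ there are invertible matrices $B_s(\lambda)$, entire in $\lambda$ and smooth in $(s,q)$, with the following properties.

1. $B_s^\#B_s=e^{-2sA}$.
2. $A_s:=B_sAB_s^{-1}$ has the form $\lambda^{-1}R_s+M_s-\lambda R_s^*$ with $M_s$ Hermitian, and $\partial_sB_s=-(M_s-2\lambda R_s^*)B_s$.
3. Locally in $q$ there are constants $\epsilon,C_0>0$ and a smooth unitary $k(q)$ with $kA_sk^{-1}=\kappa+O(e^{-\epsilon s})$ and $\|B_s^{\pm1}\|_{\mathcal A}=O(e^{C_0s})$. Both estimates hold for all derivatives in $(s,q)$.
4. $|B_s(0)v|\asymp e^{-\beta_js}$ for $v\in F_j\setminus F_{j+1}$.

*Proof.* **The flow.** By Lemma 1(a), the infinitesimal action $\mathbf A\cdot\hat q$ vanishes. Hence
$$Z:=-(\mathbf M-2\lambda\mathbf R^*)\cdot\hat q=(\mathbf M+2\lambda^{-1}\mathbf R)\cdot\hat q=Z^\sigma.$$
So $Z$ is the twistor line of $Z(0)=-\mathbf M\cdot q$. It is an infinitesimal conjugation, so it preserves (4). Thus $-\mathbf M\cdot q$ is tangent to $\Lambda$.

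For $v$ tangent to $\Lambda$, only the $V_0$-component of $\mu_{\mathbb R}$ varies. Therefore
$$\operatorname{tr}(M\,\delta M)=\operatorname{tr}(\mathbf M\,d\mu_{\mathbb R}(v))=2\operatorname{Re}\langle\mathbf M\cdot q,v\rangle.$$
So our vector field is $-\operatorname{grad}f$, where $f=\frac14\operatorname{tr}M^2$.

**The function $f$ is proper.** The quantity $[\operatorname{tr}A^2]_0=\operatorname{tr}M^2-2|R|^2$ is constant on $\Lambda$. So a bound on $f$ bounds $M$ and $R$. If a sublevel set were unbounded, rescaling would give a leg $q\neq0$ with $\mu=\mu_{\mathbb R}=0$ at every vertex, including $V_0$. Such a representation is semisimple [Ki].

Its endomorphism $(x_{j+1}y_{j+1})_j$ is nilpotent, by the eigenvalue argument in Lemma 1. It preserves each simple summand, so it vanishes. Then all $x_jy_j$ and $y_jx_j$ vanish, so every path of length greater than $\ell$ acts by zero. In a semisimple representation this forces all arrows to vanish, a contradiction.

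**Critical points.** At a critical point $Z=0$. Hence $[\mathbf M-2\lambda\mathbf R^*,\mathbf A]=0$, so $\mathbf M,\mathbf R,\mathbf R^*$ commute. For $|\lambda|=1$, the tuple $\mathbf A$ is then normal with Hermitian part $\mathbf M$.

By Lemma 1(a), $q$ is an orthogonal sum of subrepresentations $q^{[k]}$ on which $\mathbf M=\beta_k$ and $\mathbf A=\kappa_k$. The summand $q^{[k]}$ has dimension $d_k$ at the vertices $0,\dots,k$ and dimension zero elsewhere. All critical points thus have the same value of $f$. By properness they are global minima.

**The minimum is Morse–Bott.** Let $v$ lie in the kernel of the Hessian, so that $\delta\mathbf M\cdot q+\mathbf M\cdot v=0$. After subtracting a tangent vector to the orbit of $\prod_{j\ge0}\mathrm U(V_j)$, we may assume that $\delta\mathbf M$ is block diagonal for the decomposition above. Since the $\beta_k$ are distinct, the equation then forces $v$ to be block diagonal.

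The $k$-th block of $v$ is tangent to the level set for $q^{[k]}$. This level set has real dimension $4kd_k^2-3kd_k^2=kd_k^2$, and $\mathrm U(d_k)^k$ acts on it freely. So the block is tangent to an orbit. Hence the kernel of the Hessian is the tangent space of the unitary orbit of $q$.

**Conclusion.** We have the gradient flow of a proper function whose only critical points form a Morse–Bott minimum. The flow $q_s$ exists for all $s\ge0$. By the stable manifold theorem it converges exponentially, with all derivatives in the initial point, and the limit depends smoothly on that point. This gives the first estimate in (3).

Solve $\partial_s\mathbf B_s=-(\mathbf M_s-2\lambda\mathbf R_s^*)\mathbf B_s$ with $\mathbf B_0=1$, and let $B_s$ be the $V_0$-component. Then $\hat q_s=\mathbf B_s\cdot\hat q$, which gives (2). Gronwall's inequality and Duhamel's formula give the remaining bounds in (3). Also
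$$\partial_s(B_s^\#B_s)=-2B_s^\#A_sB_s=-2B_s^\#B_sA,$$
which gives (1).

For (4), note that $M_s$ converges exponentially to a Hermitian matrix with eigenvalues $\beta_j$. By Levinson's theorem, $w'=-M_sw$ has a basis of solutions asymptotic to $e^{-\beta_js}$ times the eigenvectors of the limit. So $F_j'=\{v:|B_s(0)v|=O(e^{-\beta_js})\}$ has dimension $r_j$, and (4) holds for the flag $F'$. On the other hand,
$$B_s(0)\,x_1\cdots x_j=x_1(s)\cdots x_j(s)\,B_s^{(j)}(0)=O(e^{-\beta_js}),$$
because the limit of $M_s^{(j)}$ has eigenvalues at least $\beta_j$. Thus $F_j\subset F_j'$, and the dimensions agree. ∎

## 6. The deformed lines come from harmonic bundles

Let $\gamma=\gamma_\tau(q)$, and let $\xi,H,S_i,G_i$ be the loops obtained from $\gamma$ by Lemmas 2 and 4.

**Proposition 7.** For small real $\tau\ne0$, the Higgs bundle $\mathcal T_\tau(q)$ is stable. For $|\lambda|=1$, the connection $d+\xi(\lambda)$ is gauge equivalent on $C\setminus D$ to the connection $\nabla^\lambda$ of its harmonic metric. Locally in $q$, these equivalences are smooth in $q$, and (1) holds together with all derivatives in $q$.

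*Proof.* Equation (11) gives $\mathbf d'(\lambda)^*=\mathbf d(-\lambda)$. By Lemma 4,
$$H\cdot\xi=-\xi^\#,\qquad H^\#=H,\qquad S_i^\#=S_i,\qquad H=G_i^\#S_i|z|^{2tA_i}G_i\ \text{ near }p_i.$$

**Step 1: factoring $H$.** We show that locally $H=B^\#B$, with $B$ invertible in $\mathcal A_+\otimes\operatorname{End}V$. Outside the discs $|z|<\epsilon_0/2$ we have $H=1+O(\tau)$, so (F) applies.

At a puncture, write $S=P^\#P$ using (F). By (11), the corresponding leg $\gamma_i$ of $\gamma$ satisfies $\gamma_i^\sigma=S\cdot\gamma_i$. Thus $P\cdot\gamma_i$ is $\sigma$-fixed and holomorphic in the disc. It is therefore the twistor line of a point of $\Lambda$, close to the $i$-th leg of $q$. Its matrix is $\tilde A=PAP^{-1}$.

Apply Proposition 6 to this point, and put
$$s=-t\log|z|,\qquad N=B_sP,\qquad K=NGN^{-1}.$$
Since $|z|^{2t\tilde A}=B_s^\#B_s$, we obtain
$$H=(NG)^\#NG=N^\#K^\#KN.$$
For small $\tau$,
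$$\|K-1\|_{\mathcal A}=O\big(|\tau|\,|z|^{1-2C_0t}\big)=O\big(|\tau|\,|z|^{1/2}\big).$$
So (F) gives $K^\#K=Q^\#Q$ on the whole punctured disc, and we set $B=QN$. Both $K-1$ and $Q-1$ are $O(|z|^{1/2})$, together with all cylindrical derivatives and all derivatives in $q$.

On overlaps, the ratio $k=B'B^{-1}$ of two factors satisfies $k^\#=k^{-1}$. Since $k^{\pm1}$ are holomorphic in the disc, $k$ is independent of $\lambda$ and unitary. Thus $h=B(0)^*B(0)$, with evaluation at $\lambda=0$, is a well-defined Hermitian metric on $(C\setminus D)\times V$.

**Step 2: Hitchin's equations.** The form $\psi$ is linear in $(c,A)$. So $\lambda\psi$ and $\eta$ are holomorphic for $|\lambda|<1$. Their values at $0$ define the Higgs bundle attached to $\gamma(0)$. By (11), a constant gauge transformation identifies this bundle with $\mathcal T_\tau(q)$.

The connection $B\cdot\xi$ has at most a simple pole at $\lambda=0$. Moreover
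$$-(B\cdot\xi)^\#=(B^\#)^{-1}\cdot(-\xi^\#)=(B^\#)^{-1}H\cdot\xi=B\cdot\xi.$$
Hence $d+B\cdot\xi=\lambda^{-1}\varphi+\nabla+\lambda\varphi^*$, with $\nabla$ unitary and $\varphi$ of type $(1,0)$. The map $B(0)$ identifies our Higgs bundle with $(\nabla^{0,1},\varphi)$. Flatness for all $\lambda$ is equivalent to Hitchin's equations, so $h$ is harmonic.

**Step 3: boundary behaviour.** Near a puncture, Proposition 6(2) gives
$$NG\cdot\xi=B_s\cdot\Big(t\tilde A\frac{dz}z\Big)=t\Big(\lambda^{-1}R_s\frac{dz}z+iM_s\,d\vartheta+\lambda R_s^*\frac{d\bar z}{\bar z}\Big).$$
The connection $B\cdot\xi$ is obtained from this one by $QK^{-1}=1+O(|z|^{1/2})$. After the constant unitary change of frame in Proposition 6(3), it satisfies (1), with all derivatives in $q$. Locally in $q$, we can identify these Hermitian bundles smoothly with one fixed bundle, respecting the frames near $D$.

A local holomorphic section satisfies $e(z)=e(0)+O(|z|)$, and $|e|_h\asymp|B_s(0)P(0)e|$. By Proposition 6(3) and (4), $|e|_h\asymp|z|^{t\beta_j}$ whenever $e(0)\in F_j\setminus F_{j+1}$. So $h$ induces the prescribed parabolic structure. By (H1) the Higgs bundle is polystable. By Lemma 3 it has only scalar endomorphisms, so it is stable. ∎

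## 7. Proof of parts (a) and (b)

**Proposition 8.** For $|\lambda|=1$, the following identity holds between two-forms on $L$:
$$\mathcal T_\tau^*(\lambda^{-1}\Omega_t+2i\omega_t+\lambda\bar\Omega_t)=2\pi t\,\lambda^{-1}\,\gamma_\tau(\lambda)^*\Omega.\tag{13}$$

In genus zero, the computation in the logarithmic gauge below is the known comparison of the Goldman and Kirillov–Kostant forms, due to Hitchin and to Alekseev–Malkin; see [HHM, §2].

*Proof.* Let $C_\varepsilon$ be the complement of the discs $|z|<\varepsilon$. Consider a family of flat connections whose local monodromies lie in fixed conjugacy classes. Its variations $\alpha,\alpha'$ are covariantly closed on $C\setminus D$ and exact on each punctured disc. Write $\alpha=d_\xi w_i$ there, and define
$$\Gamma(\alpha,\alpha')=\int_{C_\varepsilon}\operatorname{tr}(\alpha\wedge\alpha')+\sum_i\oint_{|z|=\varepsilon}\operatorname{tr}(w_i\alpha'),$$
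with counterclockwise circles. By Stokes' theorem, $\Gamma$ does not depend on $\varepsilon$ or on the primitives chosen on the circles. It vanishes if either argument is globally exact. Hence it is invariant under gauge transformations of $C\setminus D$ that depend smoothly on the parameters.

By Lemmas 1 and 2, our local monodromies are conjugate to $e^{-2\pi it\kappa}$. We compute $\Gamma$ in two gauges and let $\varepsilon\to0$.

*Unitary gauge.* By Proposition 7, $\alpha$ and $\alpha'$ decay like a positive power of $|z|$. The covariant derivative on the circle $|z|=\varepsilon$, as an operator $H^1\to L^2$ on endomorphisms, converges in norm to $\partial_\vartheta+it\operatorname{ad}\kappa$. Its kernel has the same dimension as the kernel of the limit, because the monodromies are conjugate.

It is therefore uniformly bounded below on a fixed complement of its kernel. So we can choose primitives $w_i$ that tend to zero. The boundary terms vanish in the limit, and
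$$\Gamma=\int_C\operatorname{tr}(\delta\nabla^\lambda\wedge\delta'\nabla^\lambda).$$

*Logarithmic gauge.* For $\xi=\eta+\psi$, only products of $\delta\eta$ with $\delta'\psi$, and of $\delta\psi$ with $\delta'\eta$, contribute to the integral. By (8) it tends to
$$2\pi it\sum_k\operatorname{tr}(\delta c_k\,\delta'a_k-\delta'c_k\,\delta a_k).$$

By Lemma 1(a), the variation of the $i$-th leg is an infinitesimal conjugation. Call its $V_0$-component $u_i$, so that $\delta A_i=[u_i,A_i]$. By Lemma 2 we can take $w_i=-u_i+O(|z|)$. The boundary term then tends to $-2\pi it\operatorname{tr}(u_i\delta'A_i)$. By (3) and (4), this is $2\pi it\lambda^{-1}$ times the contribution of the leg to $\Omega$.

Thus $\Gamma=2\pi it\,\lambda^{-1}\gamma_\tau(\lambda)^*\Omega$, and (2) gives (13). ∎

Take the coefficient of $\lambda^{-1}$ in (13). It gives $\mathcal T_\tau^*\Omega_t=2\pi t\,\gamma_\tau(0)^*\Omega$. This equals $2\pi t\,\Omega_X$ by (3), because $\gamma_\tau(0)\in\mathbf G\cdot q$.

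The map $\mathcal T_\tau$ is smooth by Proposition 7. Since $\operatorname{Re}\Omega_X$ is nondegenerate and the dimensions agree, it is a local diffeomorphism. A holomorphic symplectic form determines the complex structure, so $\mathcal T_\tau$ is holomorphic. It is injective by Lemma 3. Compactness of $\bar U$ gives a uniform $\tau_0$. This proves (a).

The coefficient of $\lambda^0$ gives
$$2i\,\omega(\tau)=\big[\lambda^{-1}\gamma_\tau(\lambda)^*\Omega\big]_0.\tag{14}$$
By Proposition 5, the right side is real-analytic in $(\tau,q)$, including at $\tau=0$. There it equals $\sum\operatorname{tr}(dx^*\wedge dx+dy^*\wedge dy)=2i\omega_X$. The complex structure is fixed, so the same conclusions hold for the metrics. In genus zero $\mathcal T_{-\tau}=\mathcal T_\tau$, so the family is even in $\tau$. This proves (b). ∎

## 8. Proof of parts (c) and (d)

**Lemma 9.** Suppose $F_\tau=\mathrm{id}+\tau^kY+O(\tau^{k+1})$. Suppose also that $\lambda^{-1}\iota_Y\Omega=-d\mathcal H(\lambda)$ on the solutions at $\lambda$, for an invariant function $\mathcal H$. Then, with $\mathcal H$ evaluated along twistor lines,
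$$\omega(\tau)=\omega_X+\tfrac i2\tau^k\,\partial\bar\partial[\mathcal H]_0+O(\tau^{k+1}).$$

*Proof.* By the implicit function theorem, $\gamma_\tau=\hat q+\tau^kv+O(\tau^{k+1})$. Here $v$ lies in (12) and $v^\sigma-v=Y$. Let $w=\sum_{l\ge1}w_l\lambda^l$ be the $T$-component of $v$. Define one-forms on $L$ by
$$\alpha^+=[\lambda^{-1}\Omega(v,d\hat q)]_0,\qquad\alpha^-=[\lambda^{-1}\Omega(v^\sigma,d\hat q)]_0.$$
Then $\alpha^+-\alpha^-=d[\mathcal H]_0$.

By (3), the $\mathfrak g$-components do not contribute. The loop $w^\sigma$ has only nonpositive modes, so
$$\alpha^+=\Omega(w_1,dq),\qquad\alpha^-=\Omega([w^\sigma]_0,\mathbf j\,dq).$$
Both forms vanish on $\mathfrak k\cdot q$. On $T$ the first is complex linear and the second is antilinear. Hence $\alpha^+=\partial[\mathcal H]_0$.

By Cartan's formula, the coefficient of $\tau^k$ in (14) is $d\alpha^+=-\partial\bar\partial[\mathcal H]_0$. ∎

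**Proof of (c).** Take $p_0$ outside the discs. Put $\xi'=H\cdot\xi$, and let $\xi_1'$ and $\rho'$ be the objects attached to $\mathbf d'$. By (9) and (10),
$$\xi'=\tau\xi_1'-\tau^2\bar\partial\mathcal G\rho'+O(\tau^3).$$
The harmonic part of $\xi'$ is exactly $\tau\xi_1'$.

Expand $H=1+\sum_{k\geq1}\tau^kH_k$. Near a puncture, each $H_k$ is a polynomial in $\log|z|$ with smooth coefficients. So $dH_k$ is in $L^1$ and has zero harmonic part. Now compare coefficients in $dH=H\xi-\xi'H$.

- Order $\tau$ gives $H_1=0$.
- Order $\tau^2$ gives $\xi_1'=\xi_1+O(\tau^2)$ and $H_2=u:=\mathcal G\rho-\mathcal G\rho(p_0)$.
- The harmonic part of order $\tau^3$ shows that the $\tau^2$-coefficient of $\xi_1'$ is the harmonic part of $[u,\xi_1]$.

By (10), $S_i=1+\tau^2u_i+O(\tau^3)$, where $u_i=\lim_{z\to0}(u-A_i\log|z|^2)$. Thus $F_\tau=\mathrm{id}+\tau^2Y+O(\tau^3)$, and
$$\lambda^{-1}\Omega(Y,\delta)=-\sum_i\operatorname{tr}(u_i\,\delta A_i)+\frac1{2\pi i}\int\operatorname{tr}\big([u,\xi_1]\wedge\delta\xi_1\big).$$

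The last integrand equals $\operatorname{tr}(u\,\delta(\xi_1\wedge\xi_1))$, and $\rho=\sum A_i\delta_{p_i}-\xi_1\wedge\xi_1/2\pi i$. So the right side is $-\int\operatorname{tr}(u\,\delta\rho)$, with $u(p_i)$ read as $u_i$.

The constant $\mathcal G\rho(p_0)$ drops out because $\delta\rho$ has mass zero. The self-interaction terms drop out because $\operatorname{tr}A_i^2$ is constant. By symmetry of $\mathcal G$, what remains is $-\delta\mathcal E$. Lemma 9 now gives the expansion.

In genus zero, evenness in $\tau$ improves the error to $O(t^2)$. Also $\mathcal G(z,w)=\log|z-w|^2+f(z)+f(w)$ for some function $f$. The terms involving $f$ contribute $-\sum f(p_i)\operatorname{tr}A_i^2$, which is constant. This gives (7). ∎

**Proof of (d).** Put the punctures at $0,1,\infty$, with local coordinates $z$, $1-z$ and $1/(1-z)$. Take $p_0=p_1$, so that $S_1=1$.

On the interval $(0,1)$, the equation $d\Psi=\Psi\xi$ has the solutions $\Psi_1=z^{tA_1}G_1$ and $\Psi_2=(1-z)^{tA_2}G_2$. They satisfy $\Psi_1=\Phi\Psi_2$, where $\Phi(\mathbf d)$ is Drinfeld's associator. It is the exponential of a Lie series in $tA_1,tA_2$ with no linear term [Dr].

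The coefficients of the words $A_2A_1$, $A_2A_1A_1$ and $A_2A_2A_1$ are, respectively,
$$\int_0^1\frac{\log(1-z)}z\,dz=-\zeta(2),\qquad-\int_0^1\frac{\mathrm{Li}_2(z)}z\,dz=-\zeta(3),\qquad\int_0^1\frac{\log^2(1-z)}{2z}\,dz=\zeta(3).$$
Put $\Theta=[A_1,A_2]=[A_2,A_3]$. It follows that
$$\Phi=1+\zeta(2)t^2\Theta+\zeta(3)t^3[A_3,\Theta]+O(t^4).$$

By (10), along the interval we have
$$H=\Psi_1(\mathbf d'^*)^*\Psi_1(\mathbf d)=\Psi_2(\mathbf d'^*)^*S_2\Psi_2(\mathbf d).$$
Thus $S_2=\Phi(\mathbf d'^*)^*\Phi(\mathbf d)$. The map $z\mapsto z/(z-1)$ exchanges $1$ and $\infty$, and its derivative at $0$ has modulus one. So the same formula holds for $S_3$, with the indices $2$ and $3$ exchanged.

In particular $\mathbf d'=\mathbf d+O(t^2)$. The quadratic terms therefore cancel and the cubic terms add:
$$S_2=1+2\zeta(3)t^3[A_3,\Theta]+O(t^4),\qquad S_3=1-2\zeta(3)t^3[A_2,\Theta]+O(t^4).$$
So $F_\tau=\mathrm{id}+t^3Y+O(t^4)$. By (3),
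$$\lambda^{-1}\iota_Y\Omega=-2\zeta(3)\operatorname{tr}\big([A_3,\Theta]\,dA_2-[A_2,\Theta]\,dA_3\big)=-\zeta(3)\,d\operatorname{tr}\Theta^2.$$
Lemma 9 with $k=6$, together with evenness in $\tau$, proves (d). ∎

## 9. Proof of the corollaries

**Corollary A.** Put $l_{ij}=\log|p_i-p_j|^2$. Replacing each $A_i$ by its trace-free part changes (7) by a constant. The result is a quartic polynomial $e$ on $W$ that does not depend on $\beta,m$.

Suppose $\partial\bar\partial e=0$ on $X$. By scaling, the same holds for the parameters $(\varepsilon\beta,\varepsilon m)$ for every $\varepsilon>0$. Let $X^0$ be the quotient of the free locus of the zero level set. The hyperkähler moment map is a submersion on that locus, so letting $\varepsilon\to0$ gives $\partial\bar\partial e=0$ on $X^0$.

Scalars $w\in\mathbb C^*$ act holomorphically on $X^0$, and $e(wq)=|w|^4e(q)$. Since $|w|^4$ is not harmonic, $e=0$ on $X^0$.

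The unit quaternions also act on $X^0$. They transform the degree-four polynomial $\lambda^2\sum_{i<j}l_{ij}\operatorname{tr}A_iA_j$ by the irreducible five-dimensional representation. Its middle coefficient $e$ vanishes on every orbit, so all its coefficients vanish. In particular,
$$\sum_{i<j}l_{ij}\operatorname{tr}R_iR_j=0\quad\text{on }X^0.$$

Take nonzero nilpotent matrices $R_1,\dots,R_n$ with sum zero and no common invariant line. They define a simple quiver representation, and hence a point of $X^0$ [Ki]. With elementary matrices $E_{12},E_{21}$, choose
$$R_1=-R_2=E_{12},\quad R_3=E_{21},\quad R_4=-(1+(n-4)\varepsilon)E_{21},\quad R_i=\varepsilon E_{21}\ \ (i>4).$$
Letting $\varepsilon\to0$ gives $l_{13}+l_{24}=l_{14}+l_{23}$.

The same argument applies to any four indices in any order. So every cross-ratio $\chi$ of four punctures satisfies $|\chi|=|1-\chi|=1$, that is, $\chi=e^{\pm i\pi/3}$. Five such points would be Möbius equivalent to $\infty,0,1,e^{i\pi/3},e^{-i\pi/3}$. But the subset $\infty,0,e^{\pm i\pi/3}$ violates the condition. Hence $n=4$.

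Conversely, let $n=4$ and $l_{12}+l_{34}=l_{13}+l_{24}=l_{14}+l_{23}$. Since $\sum A_i=0$, the function $\operatorname{tr}A_1A_2-\operatorname{tr}A_3A_4$ and its permutations are constant. So is $\sum_{j>1}\operatorname{tr}A_1A_j$. Hence (7) is constant. ∎

**Corollary B.** Under the hypothesis, $X$ is complete. Apply (a) and (b) to an exhaustion of $X$ by relatively compact open sets. This gives pointed smooth convergence.

By [Kr1], every ALE instanton is the hyperkähler quotient attached to an affine Dynkin quiver, with dimension vector the minimal imaginary root. Its parameter lies in $\mathfrak h\otimes\mathbb R^3$, where $\mathfrak h$ is a real Cartan subalgebra, and is annihilated by no root. The isometry class is unchanged by the Weyl group and by $\mathrm{SO}(3)$.

For $D_4,E_6,E_7,E_8$ the quiver is star-shaped, and the dimensions decrease strictly along each leg. Rotate the parameter so that its real component is regular. The roots at the non-central vertices form a simple system of a root subsystem. So an element of the Weyl group gives the real component the signs required by $\beta_0<\dots<\beta_\ell$ on every leg.

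The parameter then has the form (4)–(5). The theorem applies with $g=0$ and $(r,n)=(2,4),(3,3),(4,3),(6,3)$, respectively. ∎
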